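\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\ch}{\textnormal{ch}}
\newcommand{\Kum}{\textnormal{Kum}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title{Asymptotics of Genera of Hilbert Schemes of Points via Loop Equations}
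\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ellingsrud--Göttsche--Lehn \cite{EGL} showed that the values of a complex genus on the Hilbert schemes $S^{[n]}$ of a surface are encoded in two universal power series. The growth of these values with $n$ has been understood only for the few genera that admit closed formulae. We determine it for an open set of genera, which contains all large powers of any convergent real characteristic series whose logarithm has a non-zero quadratic term. The critical exponents do not depend on the genus.
\begin{enumerate}[label=\roman*)]
\item A genus with an even characteristic series grows like $\lambda^nn^{\theta-1}/\Gamma(\theta)$, where $\theta=\frac73\chi(\mO_S)-\frac12K_S^2$. On generalized Kummer varieties the growth is $\lambda^nn^{4/3}$.
\item An odd part of the series contributes a further factor $\exp(cn^{1/4})$. This decides the eventual sign of the Chern numbers $\int_{S^{[n]}}c_{2n}(T^{\oplus m})$ for every surface and every large $m$.
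\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a smooth connected projective surface over $\CC$ with Chern numbers $c_1^2$ and $c_2$. Göttsche \cite{Go} computed the Euler characteristics of its Hilbert schemes of points $S^{[n]}$. Product formulae of the same kind were found for the $\chi_y$-genus by Göttsche--Soergel \cite{GS} and for the elliptic genus by Borisov--Libgober \cite{BL}. More generally, a power series $f$ with $f(0)=1$ defines the genus
$$
\varphi_f(X)=\int_X\prod_if(x_i)\,,
$$
where the $x_i$ are the Chern roots of the tangent bundle $T$. Ellingsrud--Göttsche--Lehn \cite{EGL} proved that the logarithm of $\sum_n\varphi_f(S^{[n]})z^n$ is linear in $c_1^2$ and $c_2$. Nieper-Wißkirchen \cite{NW} expressed the genera of the $2n$-dimensional generalized Kummer varieties $\Kum_n$ through the same data.

These results compute any single Chern number, but they leave open how the numbers behave as $n\to\infty$. For the $\chi_y$-genus one can use modularity, as in Bringmann--Manschot \cite{BM} and Gillman--Gonzalez--Schoenbauer \cite{GGS}. A few other genera have elementary closed forms, such as Sawon's \cite{Saw} formulae for $\int\sqrt{\textnormal{td}}$ in the hyperkähler cases. Wang--Zhou \cite{WZ} recently described the structure of the numbers built from odd Chern characters, and they leave the case of even Chern characters open in \cite[§5.3]{WZ}. We know of no asymptotic result beyond such special families. Here we solve the growth problem on an open set of genera, for all surfaces at once.

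\paragraph{Nearly Gaussian genera}
The open set is a neighbourhood of the Gaussian series $f=e^{\pm x^2/2}$.

\begin{definition}
\label{def:gauss}
Let $\varepsilon>0$ be the absolute constant of Proposition \ref{prop:continuation}. A series $f\in1+x\RR[[x]]$ is \textit{nearly Gaussian} if there is an $a\in\RR^*\cup i\RR^*$ such that the series $\log f(ax)$ converges for $|x|<9$ and
$$
\sup_{|x|<8}\big|\log f(ax)+\log f(-ax)-x^2\big|<\varepsilon\,.
$$
\end{definition}

The odd part of $\log f$ is not required to be small. If $\log f=l_1x+l_2x^2+\cdots$ is any convergent real series with $l_2\neq0$, then $f^m$ is nearly Gaussian for all real $m$ of large absolute value, as one sees by taking $a^2=1/(2ml_2)$. For a surface $S$ we set
$$
\theta=\theta(S)=\frac{7c_2-11c_1^2}{36}=\frac73\chi(\mO_S)-\frac12K_S^2\,.
$$

\begin{theorem}
\label{thm:main}
Let $f$ be nearly Gaussian. There are real constants $\lambda\neq0$, $\kappa$ and $A_0,A_1,A_2>0$, depending only on $f$ and with $\kappa=0$ if $f$ is even, such that
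$$
\varphi_f(\Kum_n)\sim A_0\,\lambda^n\,n^{4/3}
$$
and such that the following holds for every surface $S$. Put $A=A_1^{c_1^2}A_2^{c_2}$ and $\beta=\kappa c_1^2$.
\begin{enumerate}[label=\roman*)]
\item If $\beta=0$, then
$$
\varphi_f(S^{[n]})=A\,\lambda^n\,n^{\theta-1}\Big(\frac1{\Gamma(\theta)}+O(n^{-1/6})\Big)\,.
$$
\item If $\beta>0$, then $\varphi_f(S^{[n]})\sim A\lambda^nW_n$, where
$$
W_n=\sqrt{\frac3{8\pi\Lambda}}\,\Big(\frac n\Lambda\Big)^{\theta-1}e^{4\Lambda}\,,\qquad\Lambda=\beta^{3/4}n^{1/4}\,.
$$
\item If $\beta<0$, then $\varphi_f(S^{[n]})=A\lambda^n\big(2\re W_n+o(|W_n|)\big)$, where $W_n$ is given by the same formula with $\arg\Lambda=3\pi/4$.
\end{enumerate}
\end{theorem}

When $\theta$ is a non-positive integer, part i) gives only an upper bound.

\paragraph{Signs of Chern numbers}
It was observed in \cite[Rem. 5.5]{EGL} that for $n\leq7$ the Chern numbers of $S^{[n]}$ are polynomials in $c_1^2,c_2$ with non-negative coefficients. Positivity for hyperkähler manifolds was asked about by Nieper-Wißkirchen \cite{NW} and Oberdieck--Song--Voisin \cite{OSV}. We do not settle these questions for individual Chern numbers. Theorem \ref{thm:main} does determine the eventual sign of the following sums of them.

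\begin{corollary}
\label{cor:signs}
There is an $m_0$ such that for all $m\geq m_0$ and all $S$ the numbers
$$
\int_{S^{[n]}}c_{2n}(T^{\oplus m})=\sum_{i_1+\cdots+i_m=2n}\int_{S^{[n]}}c_{i_1}(T)\cdots c_{i_m}(T)
$$
are positive for large $n$ if $c_1^2>0$, or if $c_1^2=0$ and $c_2>0$. If $c_1^2<0$, they change sign infinitely often.
\end{corollary}

The only remaining surfaces have $c_1^2=c_2=0$, and then all Chern numbers of $S^{[n]}$ vanish.

\paragraph{Chern character numbers}
The Gaussian genus of a $2n$-fold is $\int\ch_2^n/n!$, where $\ch_j=\ch_j(T)$. Varying $f$ gives access to other individual numbers. Write $\mathsf C_d$ for the Catalan numbers.

\begin{theorem}
\label{thm:ch}
For $f=e^{x^2/2}$ we have $\lambda=-2e^{3/2}$, and
$$
\int_{\Kum_n}c_2(T)^n\sim\frac{e^{3/2}}{3^{1/3}\,\Gamma(1/3)}\;n!\,n^{4/3}\,\big(2e^{3/2}\big)^n\,.
$$
Let $X_n=\Kum_n$, or let $X_n=S^{[n]}$ with $\theta(S)\notin\{0,-1,-2,\ldots\}$. For fixed positive integers $d_1,\ldots,d_l$ with sum $d$,
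$$
\frac{\int_{X_n}\ch_2^{n-d}\,\ch_{2d_1}\cdots\ch_{2d_l}}{\int_{X_n}\ch_2^n}\sim n^{l-d}\prod_{i=1}^l\frac{2^{1-d_i}\,\mathsf C_{d_i}\mathsf C_{d_i+1}}{(2d_i)!}\,.
$$
\end{theorem}

On $S^{[n]}$ these numbers therefore eventually have the sign of $(-1)^n\Gamma(\theta)$. This is $(-1)^n$ for a K3 surface, where $\theta=14/3$, and $(-1)^{n+1}$ for $\mathbb P^2$, where $\theta=-13/6$.

\paragraph{Loop equations and the critical point}
Localization turns a genus into a sum over partitions with a pair interaction. Limit shapes of such sums were studied by Nekrasov--Okounkov \cite{NO} and Marshakov--Nekrasov \cite{MN}. We use the loop equation of Nekrasov \cite{Nek} and solve it to second order. The technique comes from random matrix theory, see Ambjørn--Chekhov--Kristjansen--Makeenko \cite{ACKM} and Chekhov--Eynard \cite{CE}, and Borot--Eynard--Orantin \cite{BEO} for general pair interactions.

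The solution depends on a parameter $B$, and the counting variable $q$ is a function of $B$. Because the interaction is translation invariant, $d\log q/d\log B$ is a perfect square. This identity is a relative of Krein's formula for convolution equations on an interval \cite[Ch. IV]{GK}. It forces $B(q)$ to have a cube root singularity, and the leading free energy to have exponent $5/3$. That exponent is known from the matrix models of Das--Dhar--Sengupta--Wadia \cite{DDSW}, where a coupling has to be tuned to reach it. For Hilbert schemes it persists when the genus is perturbed, which is why Theorem \ref{thm:main} holds on an open set.

Some hypothesis on $f$ is needed, since the Euler characteristic, given by $f=1+x$, grows subexponentially. We have not computed $\varepsilon$ or $m_0$.

\begin{question}
Does the conclusion of Theorem \ref{thm:main} hold for $f=(1+x)^m$ for every $m\geq2$?
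\end{question}

\section*{Notation}
\begin{small}
\begin{center}
\begin{tabular}{p{3cm} p{11cm}}
$D$, $(-)'$ & The derivatives $q\,d/dq$ and $\partial/\partial x$.\\
$\oint$ & A counterclockwise contour integral divided by $2\pi i$.\\
$\mE$ & The Banach space of bounded even holomorphic functions on $|x|<8$.\\
$\partial_g$ & The derivative with respect to $k\in\mE$ in the direction $g\in\mE$.\\
$\hbar$, $\delta$ & The combinations $t_1+t_2$ and $-t_1t_2$ of the tangent weights of $\CC^2$.\\
$F_0,F_1,F_2$ & The universal series defined in \eqref{eq:Fexp}.\\
$\mK u$, $u^\circ$ & The function $\oint k(x-y)\,du(y)$ and the difference $u-\frac12\mK u$.\\
$B,s,z,v$ & Variables related by $B=s^2$, $z=e^v$ and $x=s(z+z^{-1})$.\\
$\bar u$, $\mL u$ & The function $u(z^{-1})$ and the combination $u+\bar u-\mK u$.
\end{tabular}
\end{center}
\end{small}

\section{Universal series and loop equations}

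This section is formal. We reduce all genera to three series $F_0,F_1,F_2$ attached to an even function $k\in\mE$, and we derive the equations that determine them.

\subsection{The sum over partitions}

Let a torus act on $\CC^2$ with tangent weights $t_1,t_2$. The fixed points of $(\CC^2)^{[n]}$ are labelled by partitions $\pi$ of $n$. We identify a box with its content $c=it_1+jt_2$, where $i,j\geq0$. Writing $[w]$ for the weight $w$, the tangent space is
\begin{equation}
\label{eq:tangent}
T_\pi=\sum_{c\in\pi}\big([-c]+[c+\hbar]\big)-(1-[t_1])(1-[t_2])\sum_{b,c\in\pi}[b-c]\,,
\end{equation}
see Nakajima--Yoshioka \cite[§2]{NY}. It is invariant under $w\mapsto\hbar-w$.

Let $\mu_\pi$ be the signed measure with mass $1$ at each box that can be added to $\pi$ and mass $-1$ at $c+\hbar$ for each removable box $c$. Induction on the number of boxes gives
\begin{equation}
\label{eq:mu}
\int G\,d\mu_\pi=G(0)+\delta\sum_{c\in\pi}\widetilde G(c)\,,\qquad
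\widetilde G(c)=\frac{G(c+t_1)+G(c+t_2)-G(c)-G(c+\hbar)}\delta\,.
\end{equation}
Here $\widetilde G$ is a power series in $t_1,t_2$ whose constant term is the second derivative of $G$. We set $Y_\pi(x)=\exp\int\log(x-y)\,d\mu_\pi(y)=x-\delta|\pi|x^{-1}+\cdots$.

\begin{definition}
For $k\in\mE$ and a series $V(c)=\sum_jV_jc^j$ with formal coefficients, put
$$
\mathsf w_\pi=(-q)^{|\pi|}\prod_{w\in T_\pi}\frac{e^{k(w-\hbar/2)/2}}w\prod_{c\in\pi}e^{V(c)}\,,\qquad
\mF(V)=\delta\log\sum_\pi\mathsf w_\pi\,.
$$
We write $\langle-\rangle$ for the average with weights $\mathsf w_\pi$.
\end{definition}

All quantities are expanded in $q$, in the $V_j$ and by homogeneous degree in $t_1,t_2$, with $|t_i|\ll|x|$. Each coefficient is then a Laurent series in $x$ with finite principal part. We call an expression \textit{regular} if no negative power of $x$ occurs. The next lemma is the equation of Nekrasov \cite{Nek} for our weights.

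\begin{lemma}
\label{lem:loop}
Set $R_\pi(x)=\exp\big[V(x)+k(\frac{t_1-t_2}2)-k(\frac\hbar2)+\int k(x+\frac\hbar2-y)\,d\mu_\pi(y)\big]$. Then
\begin{equation}
\label{eq:loop}
\big\langle Y_\pi(x+\hbar)\big\rangle+q\,\big\langle R_\pi(x)/Y_\pi(x)\big\rangle\quad\textnormal{is regular.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi^+$ be obtained by adding a box $c$ to $\pi$. By \eqref{eq:tangent} and \eqref{eq:mu},
$$
T_{\pi^+}-T_\pi=\int\big([\hbar+c-y]+[y-c]\big)\,d\mu_\pi(y)+[t_1]+[t_2]-[0]-[\hbar]\,.
$$
The term $[0]$ cancels the contribution of $y=c$, and so
$$
\frac{\mathsf w_{\pi^+}}{\mathsf w_\pi}=-\frac{q\,R_\pi(c)\,\hbar}{Y_\pi'(c)\,Y_\pi(c+\hbar)\,t_1t_2}\,,\qquad
\Res_{x=c}Y_{\pi^+}(x+\hbar)=\frac{t_1t_2}\hbar\,Y_\pi(c+\hbar)\,.
$$
Hence the residues of $\mathsf w_{\pi^+}Y_{\pi^+}(x+\hbar)$ and $q\,\mathsf w_\pi R_\pi/Y_\pi$ at $c$ cancel. All poles in \eqref{eq:loop} are simple and occur in such pairs.
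\end{proof}

\begin{lemma}
\label{lem:regular}
The coefficients of $\mF$ are power series in $\hbar$ and $\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:mu} we have
\begin{equation}
\label{eq:shift}
\Big\langle\exp\int G\,d\mu_\pi\Big\rangle=\exp\Big[G(0)+\frac{\mF(V+\delta\widetilde G)-\mF(V)}\delta\Big]\,.
\end{equation}
Thus if $\mF$ is a power series in $t_1,t_2$ modulo $q^n$, so is $\langle R_\pi/Y_\pi\rangle$. The coefficient of $x^{-1}$ in \eqref{eq:loop} reads $D\mF=q\,[x^{-1}]\langle R_\pi/Y_\pi\rangle$, which gives the same property modulo $q^{n+1}$. Transposing partitions shows that $\mF$ is symmetric in $t_1,t_2$.
\end{proof}

For $V=0$ the weights are invariant under $t_i\mapsto-t_i$. We may therefore write
\begin{equation}
\label{eq:Fexp}
\mF(0)=F_0+\delta F_1+\hbar^2F_2+(\textnormal{terms of degree}\geq4\textnormal{ in }t_1,t_2)\,.
\end{equation}
The coefficients of the $F_i\in q\,\CC[[q]]$ are polynomials in $e^{k(0)}$ and the Taylor coefficients of $k$.

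\subsection{Projective surfaces and Kummer varieties}

Put $H_f(q)=\sum_{n\geq0}\varphi_f(S^{[n]})(-q)^n$. We use two known results. The first is that $\log H_f$ is a linear combination of $c_1^2$ and $c_2$ with coefficients independent of $S$ \cite{EGL}. The second is the formula of \cite{NW}, valid for any $S$ with $c_1^2\neq0$:
\begin{equation}
\label{eq:NW}
\sum_{n\geq1}\varphi_f(\Kum_{n-1})(-q)^n=\frac1{c_1^2}\,D^2\log\frac{H_{fe^x}\,H_{fe^{-x}}}{H_f^2}\,.
\end{equation}

\begin{proposition}
\label{prop:global}
Let $\ell=\log f\in x\,\CC[[x]]$ converge for $|x|<9$, and set $k(x)=\ell(x)+\ell(-x)$ and $g(x)=\ell'(x)+\ell'(-x)$. Then
\begin{align}
\log H_f&=c_2\,F_1-c_1^2\Big(F_2+\tfrac18\partial_{k''}F_0+\tfrac18\partial_g^2F_0\Big)\,,\label{eq:H}\\
\varphi_f(\Kum_n)&=(-1)^n(n+1)^4\,[q^{n+1}]F_0\,.\label{eq:Kum}
\end{align}
\end{proposition}

\begin{proof}
By the symmetry of $T_\pi$, the product $\prod_wf(w)$ equals $\prod_we^{\tilde k(w-\hbar/2)/2}$ for
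$$
\tilde k(x)=\ell(\tfrac\hbar2+x)+\ell(\tfrac\hbar2-x)=k+\tfrac\hbar2g+\tfrac{\hbar^2}8k''+O(\hbar^3)\,.
$$
Let $\widetilde\mF(\hbar,\delta)$ be the series \eqref{eq:Fexp} with $\tilde k$ substituted for $k$. If $S$ is toric, localization expresses the logarithm of the equivariant version of $H_f$ as the sum of $\widetilde\mF/\delta$ over the fixed points of $S$. This sum is the equivariant integral $-\int_S\widetilde\mF\big(c_1(S),-c_2(S)\big)$, and its non-equivariant limit is \eqref{eq:H}. The Chern numbers of $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$ are linearly independent, so \eqref{eq:H} holds for all $S$.

Multiplying $f$ by $e^{\pm x}$ fixes $k$ and replaces $g$ by $g\pm2$. Since $\partial_1F_0=DF_0$, the right hand side of \eqref{eq:NW} is $-D^4F_0$.
\end{proof}

\subsection{The equations up to second order}

From now on $V=0$. By \eqref{eq:shift} and Lemma \ref{lem:regular}, the $j$-th cumulants of integrals against $\mu_\pi$ are divisible by $\delta^{j-1}$. So we may expand
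\begin{align*}
\phi(x):=\langle\log Y_\pi(x)\rangle&=\phi_0+\hbar\psi+\delta\phi_1+\hbar^2\phi_2+\cdots\,,\\
\textnormal{Cov}\big(\log Y_\pi(x),\log Y_\pi(y)\big)&=\delta\,C(x,y)+\cdots\,.
\end{align*}
We have $\phi=\log x-x^{-2}D\mF+O(x^{-3})$, so $DF_i=-[x^{-2}]\phi_i$. Note also that $\mK\log Y_\pi=\int k(x-y)\,d\mu_\pi(y)$. Define
$$
Y=e^{\phi_0}\,,\qquad\widetilde Y=q\,e^{\mK\phi_0-\phi_0}\,,\qquad\Theta=\phi_0^\circ-\tfrac12\log q\,.
$$
Then $Y+\widetilde Y$ and $Y-\widetilde Y$ are $\cosh\Theta$ and $\sinh\Theta$ multiplied by $2\sqrt q\,e^{\mK\phi_0/2}$, which is regular and has a regular inverse. We say that $u$ \textit{has source} $\Sigma$ if $u=O(x^{-2})$ and $(u^\circ+\Sigma)\sinh\Theta$ is regular.

\begin{lemma}
\label{lem:sources}
The series $Y+\widetilde Y$ is regular. The series $\psi$ has source $\frac12\Theta'\coth\Theta$, and $C(\cdot,y)$ has source $\frac12(x-y)^{-2}$, expanded in $y^{-1}$. These conditions determine $\phi_0$, $\psi$ and $C$ among series in $\sqrt q$. The series $\phi_1$ and $\phi_2$ have sources
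\begin{align*}
\Sigma_1&=\tfrac12C(x,x)\coth\Theta+\tfrac14E\,(\coth\Theta-1)\,,\\
\Sigma_2&=\tfrac12\Big((\psi^\circ)^2+(\psi^\circ)'+\tfrac14(\Theta')^2\Big)\coth\Theta+\tfrac12\Theta'\psi^\circ+\tfrac18\phi_0''\,,
\end{align*}
where $E=\big((\mK_x\mK_y-\mK_x-\mK_y)C\big)(x,x)+k''(0)$ and a subscript shows the variable on which $\mK$ acts.
\end{lemma}

\begin{proof}
At $\hbar=\delta=0$, equation \eqref{eq:loop} says that $Y+e^V\widetilde Y$ is regular. By \eqref{eq:mu}, the derivative of $\phi_0$ in the direction $V(x)=-(x-y)^{-2}$ is $C(\cdot,y)$. Thus $YC+\widetilde Y(\mK C-C+V)$ is regular for this $V$. Subtracting the regular series $\frac12(Y+\widetilde Y)(\mK C+V)$ gives the source of $C$.

At $\hbar=0$, the coefficient of $\delta$ in \eqref{eq:loop} is
$$
Y\big(\phi_1+\tfrac12C(x,x)\big)+\widetilde Y\big(\mK\phi_1-\phi_1+\tfrac12C(x,x)+\tfrac12E\big)\,.
$$
Subtracting $\frac12(Y+\widetilde Y)\mK\phi_1$ gives $\Sigma_1$.

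At $\delta=0$, we shift $x$ by $-\hbar/2$ and find that $e^{\phi(x+\hbar/2)}+q\,e^{\mK\phi(x)-\phi(x-\hbar/2)}$ is regular. Put $\Psi=\phi^\circ-\frac12\log q=\Theta+\hbar\psi^\circ+\hbar^2\phi_2^\circ+\cdots$. Modulo $\hbar^3$ and up to an invertible regular factor, the last expression is
$$
e^{\hbar\Psi'/2}\cosh\big(\Psi+\tfrac{\hbar^2}8\phi''\big)\,.
$$
Its coefficients of $\hbar$ and $\hbar^2$ give the sources of $\psi$ and $\phi_2$.

For uniqueness, note that $Y=x+O(x^{-1})$ and that $\widetilde Y$ carries a factor $q$. So the regularity of $Y+\widetilde Y$ determines $Y$ order by order. In the same way, a source determines the principal part of $xu$ order by order, and this is all of $xu$.
\end{proof}

\section{Solving the loop equations}

We now construct the solutions analytically, for $\|k-x^2\|<1$. The outcome is a parametrization of $DF_0$ and a contour integral for each of $DF_1$ and $DF_2$.

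\subsection{An inversion lemma}

Let $|s|<1$ and $B=s^2$. The substitution $x=s(z+z^{-1})=2s\cosh v$ identifies $|z|>1$ with the complement of the segment $[-2s,2s]$. Integrals $\oint$ are taken over a circle slightly larger than $|z|=1$. A function of $z$ is \textit{even} if it is invariant under $z\mapsto-z$ and \textit{symmetric} if $u=\bar u$. A symmetric function holomorphic near $|z|=1$ is a holomorphic function of $x$ near the segment.

Let $\mH$ be the space of functions holomorphic near $\{|z|\geq1\}\cup\{\infty\}$ that vanish at $\infty$, and let $\mH^+$ be its even part. Let $\mH_1$ be the larger space in which simple poles at $z=\pm1$ are allowed. The operators $\mK$ and $\mL$ preserve parity and commute with $\partial/\partial x$. The function $\mK u$ is holomorphic for $|x|<4$, and it depends only on the values of $u$ on the circle $|z|=2$. We write $\equiv$ for equality up to an additive constant.

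\begin{lemma}
\label{lem:inverse}
Let $G$ be even, symmetric and holomorphic on $\varrho<|z|<\varrho^{-1}$, where $\frac12\leq\varrho<1$. There is a unique $h\in\mH^+$ with $\mL h\equiv G$. It is holomorphic for $|z|>\varrho$. It depends linearly and continuously on $G$, and holomorphically on $(B,k)$.
\end{lemma}

\begin{proof}
Expand $k\big(x(z)-x(z_1)\big)=\sum_{i,j\in\mathbb Z}k_{ij}z^iz_1^j$. The $k_{ij}$ are holomorphic in $(B,k)$, they vanish unless $i+j$ is even, and $|k_{ij}|\leq\|k\|\,3^{-|i|-|j|}$. We have
$$
\mL(z^{-j})=z^j+z^{-j}+j\sum_ik_{ij}z^i\,.
$$
For even $i,j\geq2$ the function $x^2$ does not contribute to $k_{ij}$, so $|k_{ij}|\leq3^{-i-j}$. The matrix $(jk_{ij})$ therefore has norm less than $1$ on the Banach space of even series $\sum_{j\geq2}h_jz^{-j}$ with norm $\sum|h_j|2^j$. A Neumann series solves the equation whenever the principal part $G_-$ lies in this space. In general, write $h=G_-+h_1$ and solve $\mL h_1\equiv\mK G_-$. Finally, if $\mL h\equiv0$, then $h=(\mK h)_-$ lies in the Banach space and so vanishes.
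\end{proof}

\subsection{The leading order}

By Lemma \ref{lem:inverse}, there are unique functions
$$
\phi_0\in\log s+v+\mH^+\,,\qquad\omega\in\frac1{1-z^2}+\mH^+
$$
for which $\mL\phi_0$ and $\mL\omega$ are constant. Define holomorphic functions $q,r,p$ of $(B,k)$ by
$$
\log q=\mL\phi_0\,,\qquad r=\frac{\partial\phi_0}{\partial v}\Big|_{z=\pm1}\,,\qquad\omega=-p\,x^{-2}+O(x^{-4})\,.
$$
The function $q/B$ has no zeros, so $q$ is a local coordinate at $B=0$.

This notation agrees with the previous section. Indeed, $\phi_0=\log x+O(x^{-2})$ is holomorphic in $s$ near $0$ at fixed $x\neq0$. Moreover $\widetilde Y=\bar Y$, so $Y+\widetilde Y$ extends holomorphically over the segment, and its expansion in $s$ is regular. By the uniqueness in Lemma \ref{lem:sources}, the two meanings of $\phi_0$ coincide. In particular,
$$
\Theta=\tfrac12(\phi_0-\bar\phi_0)=rv+O(v^3)\,.
$$

\begin{proposition}
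\label{prop:square}
For $u\in\mH_1$ we have
\begin{equation}
\label{eq:green}
\oint\mL u\;d\phi_0=-r\sum_{z=\pm1}\Res\,u\,dv\,.
\end{equation}
Moreover,
\begin{equation}
\label{eq:square}
B\frac{\partial\phi_0}{\partial B}\Big|_x=r\,\omega\,,\qquad B\frac{d\log q}{dB}=r^2\,,\qquad B\frac{d(DF_0)}{dB}=rp\,.
\end{equation}
\end{proposition}

\begin{proof}
As $k$ is even, $\oint\mK u\,d\phi_0=\oint\mK\phi_0\,du=-\oint u\,d(\phi_0+\bar\phi_0)$. Also $\oint u\,d\phi_0=0$, because $u$ vanishes at infinity. The left hand side of \eqref{eq:green} thus equals $\oint(u\,d\bar\phi_0+\bar u\,d\phi_0)$. Substituting $z\mapsto z^{-1}$ in the second term turns this into the sum of the residues of $u\,d\bar\phi_0$ on the unit circle. Since $d\bar\phi_0=-r\,dv$ at $z=\pm1$, we obtain \eqref{eq:green}. Taking $u=\omega$ and using $\oint d\phi_0=1$ shows that $\mL\omega=r$.

Next, we have
\begin{equation}
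\label{eq:chain}
B\frac\partial{\partial B}\Big|_x=B\frac\partial{\partial B}\Big|_v-\frac12\coth v\,\frac\partial{\partial v}\,.
\end{equation}
Hence $u=B\,\partial_B\phi_0|_x$ is an even element of $\mH_1$ with the same poles as $r\omega$. Differentiating $\mL\phi_0=\log q$ at fixed $x$ gives $\mL u=B\,d\log q/dB$, which is constant. So $u=r\omega$ by Lemma \ref{lem:inverse}. Applying $\mL$ gives the second identity in \eqref{eq:square}, and the coefficient of $x^{-2}$ gives the third.
\end{proof}

\begin{example}
\label{ex:gauss}
For $k=x^2$ we have $\mK(v)=x^2+2B$, and $\mK$ maps $\mH^+$ to constants. Therefore
$$
\phi_0=\log s+v+Bz^{-2}\,,\qquad\Theta=v-B\sinh2v\,,\qquad\omega=\frac1{1-z^2}\,,
$$
$$
q=Be^{-4B+2B^2}\,,\qquad r=1-2B\,,\qquad DF_0=B-B^2\,.
$$
\end{example}

\subsection{The corrections}

The function $M=\sinh\Theta/\sinh v$ is even and symmetric. It is therefore a holomorphic function of $\sinh^2v$ near the interval $[-1,0]$, and its value at $z=\pm1$ is $r$. We call $B$ \textit{noncritical} if $M$ has no zero on $|z|=1$. This is an open condition which holds at $B=0$. It implies that $r\neq0$ and that $M$ has an even symmetric logarithm. Below, $z_1=e^{v_1}$ is the coordinate belonging to $y$.

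\begin{lemma}
\label{lem:psiC}
The series $\psi$ and $C$ are the expansions of the following functions, which are defined for all noncritical $B$.
\begin{enumerate}[label=\roman*)]
\item $\psi=\big(-\frac12\log(1-z^{-2})+h\big)'$, where $h\in\mH^+$ satisfies $\mL h\equiv-\log M-\frac12\mK\log(1-z^{-2})$.
\item With $C_0=-\partial_x\partial_y\log\big(1-(zz_1)^{-1}\big)$,
$$
C=C_0+\frac{N(z,z_1)}{r\sinh v\sinh v_1}\,.
$$
Here $N$ is holomorphic in $|z|,|z_1|>\frac12$, in $0<|s|<1$ and in $k$, also where $r=0$. At a zero of $r$ it equals $\sinh v\sinh v_1\;\omega(z)\,\phi_0''(z_1)$.
\end{enumerate}
Moreover, $r\sinh v\cdot E$ is holomorphic near $|z|=1$ and in the parameters, also where $r=0$.
\end{lemma}

\begin{proof}
The functions constructed below are holomorphic in $s$ near $0$ at fixed $x$ and $y$. By uniqueness it suffices to check their sources.

i) Put $\zeta=-\frac12\log(1-z^{-2})+h$ and
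$$
X=\zeta^\circ+\tfrac12\log\sinh\Theta\equiv\tfrac v2+h-\tfrac12\mK\zeta+\tfrac12\log M\,.
$$
The choice of $h$ makes $X+\bar X$ constant. So $X'=\psi^\circ+\frac12\Theta'\coth\Theta$ is antisymmetric, with at most simple poles at $z=\pm1$. Its product with $\sinh\Theta$ is symmetric and holomorphic, as required.

ii) For $u\in\mH_1$ we have $u^\circ-\frac12\mL u=\frac12(u-\bar u)$. Hence $u$ has source $-\frac12\mL u$ as soon as $u=O(x^{-2})$, and we need to solve $\mL_xC=-(x-y)^{-2}$.

Let $G$ be holomorphic for $|x|<4$, and write $G=G_1+G_2'$ with $G_1,G_2$ even. Choose $h_1,h_2\in\mH^+$ with $\mL h_i\equiv G_i$. By \eqref{eq:green}, $\mL h_1=G_1-\oint G\,d\phi_0$. Therefore
$$
\mathcal SG=h_1+h_2'+\frac\omega r\oint G\,d\phi_0
$$
lies in $\mH_1$, is $O(x^{-2})$, and satisfies $\mL\mathcal SG=G$.

The factorization $y-x=sz_1(1-z/z_1)\big(1-(zz_1)^{-1}\big)$ gives $C_0+\bar C_0=-(x-y)^{-2}$, where the bar acts on $z$. So $C=C_0+\mathcal S(\mK_xC_0)$ is the desired solution. It has the stated form because
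$$
\mK_xC_0=-\partial_y\sum_{i\in\mathbb Z,\,j\geq1}k_{ij}z^iz_1^{-j}
$$
becomes holomorphic for $|z_1|>\frac12$ after multiplication by $\sinh v_1$. If $r=0$, then \eqref{eq:green} gives $\oint\mL_xC_0\,d\phi_0=0$, and so
$$
\oint\mK_xC_0\,d\phi_0=-\oint\frac{d\phi_0(x)}{(x-y)^2}=\phi_0''(y)\,.
$$
This is the claimed value of $N$. The same formulae show that applying $\mK$ in one variable leaves only a simple pole in the other, which proves the statement about $E$.
\end{proof}

We do not need to find $\phi_1$ and $\phi_2$, since their coefficients of $x^{-2}$ can be read off from the sources. Let $\xi\in\mH$ be the odd function with $\xi'=\omega$, so that $\mL\xi=rx$. Put
\begin{equation}
\label{eq:eta}
\eta=\xi-\bar\xi=2\xi-\mK\xi-rx=-2sv+O(v^3)\,.
\end{equation}

\begin{proposition}
\label{prop:contour}
For $i=1,2$ and small $B$ we have
\begin{equation}
\label{eq:contour}
DF_i=-\frac1r\oint\eta\,\Sigma_i\,dx\,.
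\end{equation}
The right hand side is holomorphic in $(B,k)$ on the whole noncritical set.
\end{proposition}

\begin{proof}
Let $\sigma=\sqrt{x^2-4B}$. For small $s$, the quotients $\eta/\sigma$ and $(Y-\widetilde Y)/\sigma$ are holomorphic on $|x|\leq2$ and depend holomorphically on $s$. The second tends to $1$ as $s\to0$. So $\eta/(Y-\widetilde Y)$ is regular, and Lemma \ref{lem:sources} gives $\oint\eta\,(\phi_i^\circ+\Sigma_i)\,dx=0$ as a series in $s$. By \eqref{eq:eta} and the decay at infinity,
$$
\oint\eta\,\phi_i^\circ\,dx=r\,DF_i-\oint\big(\phi_i\,\mK\xi+\xi\,\mK\phi_i\big)\,dx\,.
$$
The last integral vanishes, because $\mK u=\oint k'(x-y)u(y)\,dy$ for single-valued $u$ and $k'$ is odd. This proves \eqref{eq:contour}. Near a noncritical parameter, the integrand is holomorphic on a fixed annulus $1<|z|<1+\epsilon$. The integral is unchanged under $(s,z)\mapsto(-s,-z)$, so it is a holomorphic function of $(B,k)$.
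\end{proof}

\section{The critical point}

We continue the $F_i$ to a slit disc and compute their singularities at the tip of the slit. For $F_1$ and $F_2$, the singularity arises because zeros of $M$ pinch the contour in \eqref{eq:contour} at $z=\pm1$. The function $k$ may be complex in this section, and all estimates are uniform in $k$.

\subsection{Analytic continuation}

\begin{proposition}
\label{prop:continuation}
There are $\varepsilon>0$ and holomorphic functions $B_c(k)$, $\rho(k)$ on the ball $\|k-x^2\|<2\varepsilon$, with values $\frac12$ and $\frac12e^{-3/2}$ at $k=x^2$, such that the following holds.
\begin{enumerate}[label=\roman*)]
\item The function $B(q)$ extends holomorphically, with noncritical values, to
$$
\Delta=\big\{q:|q/\rho|<1+\varepsilon\,,\ q/\rho\notin[1,\infty)\big\}\,.
$$
\item Put $w=\log(\rho/q)$. Near $q=\rho$, the function $B$ is holomorphic in $(w^{1/3},k)$. It equals $B_c$ at $w=0$, and $r(B_c)=0$.
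\item For $q\in\Delta$ near $\rho$ we have $M=(\sinh^2v_0-\sinh^2v)\,U$, where $U^{\pm1}$ are holomorphic and bounded on a fixed annulus around $|z|=1$ and $|\arg v_0|<\pi/4$. If $\Theta=\gamma v^3+O(v^5)$ at $B_c$, then $\gamma\neq0$ and
\begin{equation}
\label{eq:scaling}
v_0^2=-\frac r\gamma\,\big(1+O(r)\big)\,,\qquad w=\frac29\,r^2v_0^2\,\big(1+O(r)\big)\,.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We start with $k=x^2$ and use Example \ref{ex:gauss}. For $v=i\alpha$ we have $\Theta=i(\alpha-B\sin2\alpha)$. If $|B|\leq\frac12$ and $0<\alpha<\pi$, the real part of $\alpha-B\sin2\alpha$ lies strictly between $0$ and $\pi$, so $M\neq0$. At $z=\pm1$ we have $M=1-2B$. Hence every $B\neq\frac12$ with $|B|\leq\frac12$ is noncritical. At $B=\frac12$, the only zeros of $M$ on the unit circle are $z=\pm1$, and $\gamma=-\frac23$.

On the circle $B=\frac12e^{i\alpha}$ we have $|q|=\rho\,e^{(1-\cos\alpha)^2}$. By the argument principle, each $q\neq\rho$ with $|q|\leq\rho$ has exactly one preimage in $|B|<\frac12$.

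Now let $(B,k)$ be close to $(\frac12,x^2)$. The function $r$ has a unique simple zero $B_c(k)$, and we put $\rho=q(B_c)$. By \eqref{eq:square}, $w$ vanishes at $B_c$ to order exactly three \textit{for every such $k$}. So $w=\tau^3$ for a local coordinate $\tau$ depending holomorphically on $k$. We choose it so that $\tau/r\to3^{-1/3}$ at $B_c$ when $k=x^2$.

As a function of $\sinh^2v$, the function $M$ has a single simple zero near $[-1,0]$. This gives the factorization in iii). At $v=0$ it reads $r=U\sinh^2v_0$, and $U=-\gamma$ there when $B=B_c$. The first relation in \eqref{eq:scaling} follows.

At $B_c$, equation \eqref{eq:square} gives $\partial_B\Theta|_x=0$. By \eqref{eq:chain}, the coefficient of $v$ in this identity is $B\,dr/dB=\frac32\gamma$. Integrating $dw=-r^2\,dB/B$ yields $w=-\frac{2r^3}{9\gamma}(1+O(r))$, which is the second relation.

The ratio $v_0^2/\tau$ is positive at $(\frac12,x^2)$. So there is a $\tau_0>0$ such that $|\arg v_0^2|<\pi/2$ whenever $0<|\tau|\leq\tau_0$, $|\arg\tau|\leq\pi/3$ and $k$ is close to $x^2$. These parameters are noncritical, and we take the root $v_0$ with $|\arg v_0|<\pi/4$. This defines $B(q)$ for $|w|\leq\tau_0^3$ and $|\arg w|<\pi$.

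It remains to treat the compact part of the closed disc $|q|\leq\rho(x^2)$ on which $|w|\geq\tau_0^3/2$. There the inverse for $k=x^2$ has noncritical values, so $dq/dB\neq0$. By the implicit function theorem it persists, with noncritical values, on a fixed neighbourhood of this set for all nearby $k$. For $k=x^2$ the two branches agree on their overlap, since they agree for real $q$. By local uniqueness they agree for nearby $k$ as well. Together they cover $\Delta$ once $\varepsilon$ is small.
\end{proof}

By Proposition \ref{prop:contour}, the series $F_0,F_1,F_2$ are now holomorphic on $\Delta$ and depend holomorphically on $k$.

\subsection{The exponents}

\begin{proposition}
\label{prop:exponents}
Let $\|k-x^2\|<\varepsilon$, after shrinking $\varepsilon$ if necessary. Near $q=\rho$, the function $F_0$ is holomorphic in $(w^{1/3},k)$. As $q\to\rho$ in $\Delta$,
\begin{align}
F_0&=b_0+b\,w+\tfrac35\nu\,w^{5/3}+O(w^2)\,,\label{eq:F0}\\
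F_1&=-\tfrac7{36}\log w+b_1+O(|w|^{1/6})\,,\label{eq:F1}\\
F_2&=-\tfrac{11}{36}\log w+b_2+O(|w|^{1/6})\,.\label{eq:F2}
\end{align}
The constants are bounded functions of $k$. We have $\re\nu>0$, and $\nu=3^{2/3}/4$ for $k=x^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:square}, the derivative of $DF_0$ with respect to $B$ vanishes at $B_c$. So $DF_0=-b-\nu w^{2/3}+O(w)$, and \eqref{eq:F0} follows because $D=-d/dw$. For $k=x^2$ we have $DF_0=\frac14(1-r^2)$ and $w\sim r^3/3$, which gives the value of $\nu$.

For $F_1$ and $F_2$ we use \eqref{eq:contour}. The integrand is invariant under $v\mapsto v+\pi i$. The integral is therefore twice the integral over the segment
$$
\re v=\tfrac12\re v_0\,,\qquad|\operatorname{Im}v|\leq\tfrac\pi2\,,
$$
which has $0$ and $-v_0$ on its left and $v_0$ on its right. Since $|\arg v_0|<\pi/4$, on this segment we have $|v\pm v_0|\asymp|v|$ and $|r|\asymp|v_0|^2=O(|v|^2)$. Put $\Theta_*=rv(1-v^2/v_0^2)$, so that $|\Theta_*|\asymp|v|^3$. The factorization of $M$ and \eqref{eq:eta} give
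\begin{equation}
\label{eq:local}
\coth\Theta=\frac{1+O(v^2)}{\Theta_*}\,,\qquad\eta\,dx=-4Bv^2\big(1+O(v^2)\big)\,dv\,.
\end{equation}
We claim that
\begin{equation}
\label{eq:claim}
\Sigma_i=\frac{Q_i(v)}{8Bv^2\,\Theta_*}+O\big(|r|^{-1}|v|^{-4}\big)\,,
\end{equation}
where
$$
Q_1=\frac1{4v^2}+\frac3{2v_0^2}\,,\qquad Q_2=\frac5{4v^2}+\frac2{v(v+v_0)}+\frac2{(v+v_0)^2}\,.
$$

Consider $i=1$. At $B_c$, the difference $\phi_0-\Theta$ is holomorphic in $x$ and $\Theta=\gamma v^3+O(v^5)$. So $\phi_0''=\frac{3\gamma}{4Bv}+O(1)$ there, while $\omega=-\frac1{2v}+O(1)$. Lemma \ref{lem:psiC} then gives $N(z,z)=-\frac{3\gamma}{8B}+O(v)$ on the segment. Using $C_0(x,x)=1/(16B\sinh^4v)$ and \eqref{eq:scaling}, we find
$$
C(x,x)=\frac{Q_1}{4Bv^2}+O\big(|rv|^{-1}\big)\,,\qquad E=O\big(|rv|^{-1}\big)\,.
$$
This proves \eqref{eq:claim} for $i=1$.

Consider $i=2$, and put $z_0=e^{v_0}$. We have
$$
\log M\equiv\log(1-z_0^{-2}z^{-2})+\log(1-z_0^{-2}z^2)+\log U\,.
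$$
The function $h$ of Lemma \ref{lem:psiC} is therefore $-\log(1-z_0^{-2}z^{-2})+h_1$, where
$$
\mL h_1\equiv-\log U-\mK\Big(\tfrac12\log(1-z^{-2})+\log(1-z_0^{-2}z^{-2})\Big)\,.
$$
The right hand side stays bounded on a fixed annulus as $v_0\to0$. By Lemma \ref{lem:inverse}, so does $h_1$ on a slightly smaller one. Consequently,
$$
2s\sinh v\cdot\psi^\circ=P+O(1)\,,\qquad P=-\frac1{2v}-\frac1{v+v_0}\,.
$$
The remainder is holomorphic and bounded on a fixed neighbourhood of the segment, so it may be differentiated. We obtain
$$
(\psi^\circ)^2+(\psi^\circ)'=\frac{P^2+\partial_vP-P/v}{4Bv^2}+O(|v|^{-3})=\frac{Q_2}{4Bv^2}+O(|v|^{-3})\,.
$$
The other terms of $\Sigma_2$ are $O(|v|^{-5})$, because $\Theta'=O(|v|^{-1})$ and $\phi_0''=O(|v|^{-3})$. The total error is thus $O(|v|^{-6})$, which proves \eqref{eq:claim} for $i=2$.

By \eqref{eq:local} and \eqref{eq:claim},
$$
-\frac1r\,\eta\,\Sigma_i\,dx=\Big(\frac{Q_i}{2r\Theta_*}+O\big(|rv|^{-2}\big)\Big)\,dv\,.
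$$
The error integrates to $O(|r|^{-5/2})$. Extending the main term to the full vertical line costs $O(|r|^{-2})$. We close this line to the right, where the only pole is $v_0$ and $\partial_v\Theta_*(v_0)=-2r$. Including the factor $2$ from the two halves of the circle, we get
$$
DF_i=\frac{Q_i(v_0)}{2r^2}+O(|r|^{-5/2})=\frac{v_0^2\,Q_i(v_0)}{9w}+O(|w|^{-5/6})
$$
by \eqref{eq:scaling}. Finally, $v_0^2Q_1(v_0)=\frac74$ and $v_0^2Q_2(v_0)=\frac{11}4$. The error is integrable at $w=0$, so integration gives \eqref{eq:F1} and \eqref{eq:F2}.
\end{proof}

\section{Asymptotics of genera and Chern numbers}

It remains to extract coefficients. We then specialize to the Gaussian genus and compare the outcome with known Chern numbers.

\subsection{Nearly Gaussian genera}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $f(x)$ by $f(ax)$ multiplies the genus of a $2n$-fold by $a^{2n}$. Let $k,g,H$ be attached to $f(ax)$ as in Proposition \ref{prop:global}. Then $k$ is real, so $\rho,\nu>0$, and $g$ is real or purely imaginary. Set
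\begin{equation}
\label{eq:constants}
\lambda=-\frac1{a^2\rho}\,,\qquad\kappa=-\frac\nu{36}\,(\partial_g\log\rho)^2\,,\qquad A_0=\frac{2\nu}{3\rho\,\Gamma(1/3)}\,.
\end{equation}
If $f$ is even, then $g=0$ and so $\kappa=0$.

We use the transfer theorem \cite[Thm. VI.1, Thm. VI.3]{FS}. It says that if a function is holomorphic on $\Delta$ and equals $w^{-\alpha}+O(|w|^{-\alpha_1})$ near $\rho$, where $\alpha-1\leq\alpha_1<\alpha$, then its $n$-th Taylor coefficient is $\rho^{-n}\big(n^{\alpha-1}/\Gamma(\alpha)+O(n^{\alpha_1-1})\big)$. Apply this to \eqref{eq:F0} after subtracting a linear polynomial in $q$. Since $\Gamma(-\frac53)=\frac9{10}\Gamma(\frac13)$, formula \eqref{eq:Kum} gives the claim for $\Kum_n$.

The expansion \eqref{eq:F0} converges and is holomorphic in $k$. We may therefore differentiate it at fixed $q$, using $\partial_gw=\partial_g\log\rho$. This gives
$$
\partial_{k''}F_0=\textnormal{const}+O(w^{2/3})\,,\qquad\partial_g^2F_0=\tfrac23\nu\,(\partial_g\log\rho)^2\,w^{-1/3}+\textnormal{const}+O(w^{1/3})\,.
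$$
Substituting these, \eqref{eq:F1} and \eqref{eq:F2} into \eqref{eq:H}, we see that $H$ is holomorphic on $\Delta$ and
\begin{equation}
\label{eq:Hsing}
H=A\,w^{-\theta}\exp\big(3\beta w^{-1/3}\big)\big(1+O(|w|^{1/6})\big)\,,\qquad A=A_1^{c_1^2}A_2^{c_2}\,.
\end{equation}
The $A_i$ are positive because the coefficients of $c_1^2$ and $c_2$ in $\log H$ are real on $(0,\rho)$. We have $\varphi_f(S^{[n]})=\lambda^n\rho^n[q^n]H$, so part i) follows from the transfer theorem.

Let $\beta\neq0$. By Cauchy's formula, $\rho^n[q^n]H$ equals $\frac1{2\pi i}\int He^{nw}\,dw$ up to an error $O(e^{-\epsilon n})$. The path lies in a small fixed disc, enters along $\arg w=-3\pi/4$, passes to the right of $0$, and leaves along $\arg w=3\pi/4$. The substitution $w=\Lambda t/n$ gives
$$
nw+3\beta w^{-1/3}=\Lambda\,\big(t+3t^{-1/3}\big)\,,\qquad t+3t^{-1/3}=4+\tfrac23(t-1)^2+\cdots\,.
$$

If $\beta>0$, we join the two rays by the arc $|t|=1$. The real part of $t+3t^{-1/3}$ has its only maximum on this path at $t=1$, and it decreases at least linearly along the rays. Laplace's method gives $AW_n(1+o(1))$, which is ii).

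If $\beta<0$, then $H$ tends to $0$ as $w\to0$, and we let the rays meet at $0$. The upper ray is $t>0$. On it $\re\Lambda<0$, and $t+3t^{-1/3}$ has its only minimum at $t=1$. So this ray contributes $AW_n(1+o(1))$, and the lower ray contributes the complex conjugate. This is iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:signs}]
Take $f=(1+x)^m$ and $a=i/\sqrt m$. Then
$$
k=m\log\Big(1+\frac{x^2}m\Big)\,,\qquad g=\frac{2i\sqrt m}{1+x^2/m}\,,
$$
so $f$ is nearly Gaussian for large $m$, with $\lambda=m/\rho>0$. Adding a constant to $k$ rescales $q$, so $\partial_1\log\rho=-1$. Hence $\partial_g\log\rho=-2i\sqrt m\,(1+O(1/m))$, and $\kappa>0$ for large $m$ by \eqref{eq:constants}. Thus $\beta$ has the sign of $c_1^2$.

The positivity claims follow from Theorem \ref{thm:main} i) and ii), since $\theta>0$ when $c_1^2=0<c_2$. In case iii), the argument of $W_n$ is $2\sqrt2\,|\beta|^{3/4}n^{1/4}$ plus a constant. It tends to infinity with increments tending to zero, so both signs occur infinitely often.
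\end{proof}

\subsection{The Gaussian genus}

\begin{proof}[Proof of Theorem \ref{thm:ch}]
The first two claims follow from \eqref{eq:constants} with $a=1$, $\rho=\frac12e^{-3/2}$ and $\nu=3^{2/3}/4$, because $\ch_2=-c_2(T)$ on $\Kum_n$.

Let $f=e^{k/2}$ for complex $k$ close to $x^2$ with $k(0)=0$. Put $\alpha=\theta-1$ if $X_n=S^{[n]}$ and $\alpha=\frac43$ if $X_n=\Kum_n$. Define $\Phi_n$ by
$$
\varphi_f(X_n)=\big(-\rho(k)\big)^{-n}\,n^\alpha\,\Phi_n(k)\,.
$$
The estimates of Proposition \ref{prop:exponents} are uniform, so the functions $\Phi_n$ are holomorphic and uniformly bounded near $k=x^2$. By Cauchy's inequalities, their derivatives of any fixed order at $x^2$ are bounded. Moreover, $\Phi_n(x^2)$ has a non-zero limit.

Differentiating $\varphi_f(X_n)$ in the direction $x^{2d_i}$ inserts the class $\frac12(2d_i)!\,\ch_{2d_i}$. On the right hand side, the leading term arises when all derivatives act on $\rho^{-n}$. Therefore
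\begin{equation}
\label{eq:ratio}
\frac1{(n-d)!}\int_{X_n}\ch_2^{n-d}\prod_{i=1}^l\frac{(2d_i)!}2\,\ch_{2d_i}
=n^l\Big(\prod_{i=1}^l\big(-\partial_{x^{2d_i}}\log\rho\big)+O\big(\tfrac1n\big)\Big)\,\frac1{n!}\int_{X_n}\ch_2^n\,.
\end{equation}

To compute the derivatives of $\rho$, differentiate $\mL\phi_0=\log q$ in a direction $g\in\mE$ at fixed $B$ and integrate against $d\phi_0$. The variation of $\phi_0$ lies in $\mH^+$, so it drops out by \eqref{eq:green}. The variation of $B_c$ does not contribute, because $dq/dB=0$ there. Thus
$$
-\partial_g\log\rho=\oint\oint g(x-y)\,d\phi_0(x)\,d\phi_0(y)\qquad\textnormal{at }B=B_c\,.
$$
For $k=x^2$ and $B=\frac12$ we have $d\phi_0=(1-z^{-2})\,dv$. Its odd moments vanish, and $\oint x^{2j}d\phi_0=2^{-j}\mathsf C_j$. Hence
$$
-\partial_{x^{2d_i}}\log\rho=2^{-d_i}\sum_j\binom{2d_i}{2j}\mathsf C_j\,\mathsf C_{d_i-j}=2^{-d_i}\,\mathsf C_{d_i}\mathsf C_{d_i+1}
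$$
by Vandermonde's identity. Substituting this into \eqref{eq:ratio} finishes the proof.
\end{proof}

\begin{example}
For $k=x^2$, the integral \eqref{eq:contour} for $F_1$ can be evaluated exactly, which provides a check. Here $\eta=-2s\sinh v$, and
$$
C(x,x)=\frac1{16B\sinh^4v}+\frac{z^{-2}}{2r\sinh^2v}\,,\qquad E=\frac{2\coth v}r\,.
$$
The integrand is an odd function of $v$ times $dv$. The integral is therefore half the sum of the two equal residues at $z=\pm1$, and we find $24\,DF_1=1-r^{-2}+28Br^{-3}$. For a K3 surface $S$ this gives
$$
\sum_{n\geq0}\frac{q^n}{n!}\int_{S^{[n]}}c_2(T)^n=\frac{e^{-4B+2B^2}}{(1-2B)^{14}}\,,\qquad q=Be^{-4B+2B^2}\,.
$$
The first values are $24$, $828$, $36800$ and $1992240$, as in \cite[§5]{EGL}. The order of the pole is $14=3\theta(S)$, in agreement with \eqref{eq:Hsing}. Likewise, $DF_0=B-B^2$ and \eqref{eq:Kum} give $24$, $756$, $30208$ and $1470000$ for $\int_{\Kum_n}c_2(T)^n$, as in \cite{NW}.
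\end{example}

\end{document}
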